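\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\pf}[1][]{\noindent\textbf{Proof#1:} }
\newcommand{\fin}{\hfill\rule{6pt}{6pt}\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\XX}{\mathbb X}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\UU}{\dot{\mathcal U}^+}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\tA}{\widetilde A}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\tB}{\widetilde B^*}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
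\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lead}{lead}
\newcommand{\St}{\mathrm{St}}

\title{Indecomposable objects of $\UU(\fsl_6)$ and $\UU(\fso_8)$
and the canonical basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, over an arbitrary field, all indecomposable objects of the
categorified positive halves of quantum $\fsl_6$ and $\fso_8$. The class of a
self-dual indecomposable is a sum of distinct canonical basis elements, and the
decomposition numbers of $SL_2$ decide which ones occur. We also find the
canonical basis elements that lift to the category over $\Z$. It follows that in
type $ADE$ the indecomposables lift the canonical basis either over $\Z$, which
happens for $\fsl_n$ with $n\le5$, or in no positive characteristic.
\end{abstract}

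\section{Introduction}

Khovanov and Lauda \cite{KL} and Rouquier \cite{Ro} categorified the positive
half $U_q^+(\g)$ of a quantum group by a monoidal category of planar diagrams.
The diagrams may be taken with coefficients in any commutative ring $\kk$, and
we write $\UU_\kk(\g)$ for the resulting Karoubi envelope. A basic problem is to
find its indecomposable objects and to compare their classes with Lusztig's
canonical basis $B$. Sto\v si\'c \cite{St} solved it for $\fsl_3$ over $\Z$, where
the indecomposables lift $B$.

\medskip
In Section \ref{sec4} we solve the problem for $\fsl_6$ and $\fso_8$ over every
field. These are the first simply-laced cases in which the answer depends on the
field. The answer is easiest to state for the dual basis, which consists of the
classes of simple modules and lies in a cluster algebra. To certain seeds with a
double arrow we attach two elements $z=\alpha+\beta$ and $c=\alpha\beta$ of this
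algebra. Our main result (Theorem \ref{main}) says that the dual basis consists
of the cluster monomials and the elements
\begin{equation}\label{intro}
m\cdot\sum_{j\,:\ \binom nj\ne0\text{ in }\kk}\alpha^{n-j}\beta^j,\qquad n\ge1,
\end{equation}
where $m$ is a monomial in the variables of the seed away from the double arrow.
The sum in (\ref{intro}) is the character of a simple $GL_2$-module over $\kk$.
From this we obtain the expansion in $B$ of every indecomposable object.

\medskip
The earlier results are as follows. In characteristic zero the indecomposables
lift $B$, by Varagnolo and Vasserot \cite{VV} and Rouquier \cite{Ro}. Kleshchev
and Ram \cite{KR} conjectured that in finite type the characteristic plays no
role. McNamara \cite{Mc}, extending \cite{KKKO2}, showed that cluster monomials
are classes of simple modules over every field, which proves the conjecture for
$\fsl_n$ with $n\le5$. Williamson \cite{W} disproved it by an example for
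$\fsl_6$ in characteristic $2$ (see also \cite[Example 2.16]{BKM}). Using work of
Polo, he also gave counterexamples in characteristic $p$, in type $A_{8p-1}$.

Leclerc \cite{Le} found the first dual canonical vectors of $\fsl_6$ and $\fso_8$
whose squares are not dual canonical. Families containing them are studied in
\cite{Ba,LP}. Geiss, Leclerc and Schr\"oer \cite{GLS1} discovered the tubular
nature of these two cases and described the dual semicanonical basis of $\fsl_6$.
In characteristic zero the sum in (\ref{intro}) is a Chebyshev polynomial. Such
polynomials are known to give dual canonical elements for the Kronecker quiver
\cite{La} and triangular basis elements for surfaces \cite{QS}. Sakamoto
\cite{Sa} classified real and imaginary simple modules for cluster algebras of
affine type. Our use of R-matrices is modelled on the imaginary Schur--Weyl
duality of Kleshchev and Muth \cite{KM} for affine Lie algebras.

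\medskip
Our second subject, in Section \ref{sec5}, is the category over $\Z$. For
$\fsl_6$ and $\fso_8$ we determine which elements of $B$ are classes of objects.
We show that the correspondence of \cite{St} between indecomposables and $B$ holds
in type $ADE$ exactly for $\fsl_n$, $n\le5$. In all other cases it fails at
\emph{every} prime, so excluding finitely many characteristics does not repair
the conjecture of \cite{KR}, even in fixed rank.

\medskip
The simplicity of the elements (\ref{intro}) is proved for every $\g$ of type
$ADE$ (Theorem \ref{kron}). Only the completeness of the list is special to
$\fsl_6$ and $\fso_8$. We identify the indecomposables by their classes, and do
not give diagrammatic formulas for the idempotents.

\section{$U_q^+(\g)$ and its dual}\label{sec2}

Throughout, $\g$ is simple of type $ADE$. Let $A$ be the graded dual of the
integral form of $U^+_q(\g)$, specialized at $q=1$ and complexified. It is the
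coordinate ring of a maximal unipotent subgroup, hence a polynomial ring. Let
$B^*=\{b^*\mid b\in B\}$ be its dual canonical basis.

\subsection{The cluster structure}

The ring $A$ is a cluster algebra \cite{GLS2}, and its cluster variables are
pairwise non-associate primes \cite{GLS3}. Cluster monomials may contain frozen
variables. Let $\tA$ be the localization of $A$ at the frozen variables. Its
elements are Laurent polynomials in every seed. The products of elements of $B^*$
with frozen Laurent monomials form a basis $\tB$ of $\tA$.

For a mutable vertex $v$ of a seed put
\[
x_{\rm in}(v)=\prod_{w\to v}x_w,\qquad x_{\rm out}(v)=\prod_{v\to w}x_w,\qquad
\hat y_v=x_{\rm in}(v)/x_{\rm out}(v).
\]
The exchange relation is $x_vx_v'=x_{\rm in}(v)+x_{\rm out}(v)$. The $\hat y_v$
are multiplicatively independent. For Laurent monomials in the seed, write
$M'\le M$ if $M'/M$ is a product of nonnegative powers of the $\hat y_v$.

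\begin{proposition}[{\cite[Section 3]{KK}, see also \cite{Q}}]\label{point}
In any seed, each $b^*\in\tB$ has a greatest monomial $\lead(b^*)$ and a least
monomial, both with coefficient $1$. Each of the two defines a bijection from
$\tB$ to the set of Laurent monomials. Let $g_v$ be the exponent of $x_v$ in
$\lead(b^*)$. Under mutation at $v$, $\lead(b^*)$ changes by the substitution
\begin{equation}\label{trop}
x_v\mapsto x_{\rm in}(v)/x_v'\quad\text{if }g_v\ge0,\qquad
x_v\mapsto x_{\rm out}(v)/x_v'\quad\text{if }g_v\le0 .
\end{equation}
\end{proposition}

Both extreme monomials are treated in \cite{KK}, so the proposition holds with
either convention for the direction of the arrows.

\subsection{Combinatorics of Kronecker seeds}\label{kseed}

We call a seed a \emph{Kronecker seed} if the mutable part of its quiver has two
marked vertices $0$ and $1$ such that:
\begin{itemize}
\item there are two arrows $0\to1$, no other arrow leaves $0$, and no other arrow
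enters $1$;
\item for every other mutable $w$, the number $a_w$ of arrows $1\to w$ equals the
number of arrows $w\to0$, and some $a_w$ is nonzero.
\end{itemize}
A \emph{side monomial} is a monomial in the variables of the seed other than
$x_0,x_1$, the frozen ones included. Mutation at $0$ or $1$ gives a Kronecker seed
with the same numbers $a_w$. Alternating these mutations, we get cluster
variables $x_i$, $i\in\Z$, and Kronecker seeds with marked variables
$(x_i,x_{i+1})$. The next lemma is a version with coefficients of the well-known
recursion of \cite{SZ}.

\begin{lemma}\label{norm}
The $x_i$ can be rescaled by frozen Laurent monomials so that, for all $i$,
\begin{equation}\label{rec}
x_{i-1}x_{i+1}=x_i^2+c^iy,\qquad zx_i=x_{i+1}+cx_{i-1},\qquad
z=\frac{x_1^2+cy+cx_0^2}{x_0x_1}.
\end{equation}
Here $c$ and $y/\prod x_w^{a_w}$ are frozen Laurent monomials, and $z$ is an
element of $A$ that is divisible by no frozen variable.
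\end{lemma}

\pf Put $y_0=\prod x_w^{a_w}$. Rescale the $x_i$ with $i\ne0,1$ so that the exchange
relations read $x_{i-1}x_{i+1}=x_i^2+f_iy_0$, with frozen Laurent monomials $f_i$.
Let $\theta_i=f_iy_0/x_i^2$. In the seed containing $x_{i-1},x_i$, the elements
$\hat y$ at these two variables are $\theta_i$ and $1/\theta_{i-1}$. The mutation
rule for $\hat y$ \cite[Proposition 3.9]{FZ} gives
$\theta_{i-1}\theta_{i+1}=\theta_i^2/(1+\theta_i)^2$, that is,
$f_{i-1}f_{i+1}=f_i^2$. This proves the first relation. That relation implies that
$(x_{i+1}+cx_{i-1})/x_i$ is independent of $i$, and the other two follow.

Both $zx_0$ and $zx_1$ lie in the factorial ring $\tA$, so $z\in\tA$. Finally,
replacing $x_i$ by $f^ix_i$, with $f$ a frozen Laurent monomial, replaces $(z,c)$
by $(fz,f^2c)$. A suitable $f$ gives the last claim. \fin

We keep this normalization. Let $\alpha,\beta$ be the roots of $t^2-zt+c$ in an
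extension of the fraction field of $A$. By (\ref{rec}),
\begin{equation}\label{binet}
x_i=\xi\alpha^i+\eta\beta^i,\qquad \xi\eta(\alpha-\beta)^2=cy
\end{equation}
for some $\xi,\eta$. Let $K$ be the field generated over $\C$ by the side
monomials. As $x_0^2\in K(z,x_1/x_0)$, the elements $z$ and $x_1/x_0$ are
algebraically independent over $K$. Hence $\alpha/\beta$ is transcendental over
$K$, and $\xi/\eta$ is transcendental over $K(\alpha)$. In particular
$x_i/x_j\notin K$ for $i\ne j$.

For a field $\kk$ and $n\ge0$, define elements of $\Z[z,c]$ by
\[
u_n=\sum_{j=0}^n\alpha^{n-j}\beta^j,\qquad
\ell_n=\sum_{j\,:\ \binom nj\ne0\text{ in }\kk}\alpha^{n-j}\beta^j .
\]
They are the characters of the Weyl module and of the simple module $L(n)$ of
highest weight $(n,0)$ for $GL_2$ over $\bar\kk$. Therefore
\begin{equation}\label{dec}
u_n=\sum_{0\le j\le n/2}d_{n,j}\,c^j\ell_{n-2j},\qquad d_{n,j}\in\{0,1\},
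\end{equation}
where the $d_{n,j}$ are the decomposition numbers of $SL_2$. We have $d_{n,0}=1$.
For $n\ge2$, we have $d_{n,1}=1$ exactly when $n=0$ in $\kk$.

\section{Category $\UU_\kk(\g)$}\label{sec3}

We use the diagrammatic category of \cite{KL,St}, with strands coloured by the
vertices of the Dynkin diagram of $\g$. Its Karoubi envelope $\UU_\kk(\g)$ consists
of the summands of finite sums of objects $\mathcal E_{\underline i}\{t\}$, where
$\underline i$ is a sequence of colours and $t\in\Z$. It is equivalent to the
category of finitely generated graded projective modules over the
Khovanov--Lauda--Rouquier algebras. Its morphism spaces are free of finite rank
for $\kk=\Z$ and commute with base change. The Dynkin diagram is a tree, so after
changing signs of dots and crossings these algebras are symmetric in the sense of
\cite{KKK}.

Over a field, an object $X$ has a class $[X]\in U_q^+(\g)$, which determines it
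up to isomorphism \cite{KL}. The class can be read off from the ranks of the
spaces $\Hom(\mathcal E_{\underline i}\{t\},X)$. So an object over a principal
ideal domain also has a class, which is preserved by base change to any field.

\subsection{Simple modules}

Let $\kk$ be a field. Simple modules over these algebras are absolutely simple
\cite{KL}, so we may assume that $\kk$ is algebraically closed. By a \emph{module}
we mean a finite-dimensional ungraded module on which the dots act nilpotently.
Modules form a monoidal category under convolution. This product is exact in each
variable, and we write it as juxtaposition. The complexified Grothendieck ring is
$A$, for every $\kk$. Let $\cS_\kk\subset A$ be the basis of classes of simple
modules. In characteristic zero $\cS_\kk=B^*$ \cite{VV,Ro}.

Each $s\in\cS_\kk$ has a unique self-dual graded lift. Let $P_s$ be its projective
cover. Every indecomposable of $\UU_\kk(\g)$ is a shift of exactly one $P_s$. By
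Brauer reciprocity \cite[Section 2]{W},
\begin{equation}\label{brauer}
[P_s]=\sum_{b\in B}a_{b,s}(q)\,b,\qquad b^*=\sum_{s\in\cS_\kk}a_{b,s}(1)\,s,
\end{equation}
where $a_{b,s}(q)=a_{b,s}(q^{-1})\in\N[q,q^{-1}]$.

\begin{proposition}\label{clus}
For every field $\kk$, all cluster monomials belong to $\cS_\kk$
{\rm\cite[Theorem 1.1]{Mc}}, and $\cS_\kk$ is stable under multiplication by frozen
variables {\rm\cite{KKOP}}.
\end{proposition}

Thus the products of elements of $\cS_\kk$ with frozen Laurent monomials form a
basis $\tS_\kk$ of $\tA$, with $\tS_\kk\cap A=\cS_\kk$. Its structure constants lie in
$\N$. The \emph{constituents} of an element of $\tA$ are the members of $\tS_\kk$
that occur in its expansion.

As observed in \cite{HL}, every $s\in\tS_\kk$ has Laurent coefficients in $\N$ in
every seed. Indeed, the product of $s$ with a suitable cluster monomial is a
polynomial in the seed, and that polynomial is its expansion in $\tS_\kk$.

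\subsection{Some properties of convolution}

A simple module $X$ is \emph{real} if $XX$ is simple. The modules whose classes
are cluster monomials are real. The following facts hold over any field.

\begin{proposition}\label{conv}
Let $Z$ and $X$ be simple modules, with $X$ real.
\begin{enumerate}
\item[(a)] If $Y\ne0$ and $Y'\ne ZZ$ are submodules of $ZZ$, then
$YZ\not\subset ZY'$ and $ZY\not\subset Y'Z$ in $ZZZ$.
\item[(b)] The renormalized R-matrix $r\in\End(ZZ)$ satisfies the braid relation
on $ZZZ$, and $r^2$ is a scalar, possibly zero. If $r$ is a scalar, then $Z$ is
real.
\item[(c)] If $ZX$ is simple, then so is $SX$ for every composition factor $S$ of
a power of $Z$.
\item[(d)] For simple $S$, let $\Lambda(S,X)$ be the degree of the R-matrix
$SX\to XS$. Then $SX$ has a simple head $H$, and $\Lambda(S',X)<\Lambda(H,X)$ for
every other composition factor $S'$ of $SX$. If $S_1S_2$ is simple, then
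$\Lambda(S_1S_2,X)=\Lambda(S_1,X)+\Lambda(S_2,X)$.
\end{enumerate}
\end{proposition}

Part (a) is a special case of \cite[Lemma 3.1]{KKKO1}. For (b) see
\cite[Section 1.3]{KKK}, \cite[Lemma 3.2.1]{KKKO2} and
\cite[Corollary 3.3]{KKKO1}. For (c) and (d) see
\cite[Sections 3.1, 3.2 and Theorem 4.1.1]{KKKO2}.

\section{Indecomposables in $\UU_\kk(\fsl_6)$ and $\UU_\kk(\fso_8)$}\label{sec4}

In expressions such as $u_nm$ or $\ell_nc^jm$, the letter $m$ denotes a side
monomial, and all factors refer to the same Kronecker seed.

\begin{theorem}\label{main}
Let $\g$ be $\fsl_6$ or $\fso_8$, and let $\kk$ be any field.
\begin{enumerate}
\item[(a)] $B^*$ consists of the cluster monomials and the elements $u_nm$, for all
Kronecker seeds, all $n\ge1$ and all side monomials $m$.
\item[(b)] There is a bijection $\sigma:B^*\to\cS_\kk$ that fixes the cluster
monomials and sends each $u_nm$ to $\ell_nm$.
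\item[(c)] The indecomposables of $\UU_\kk(\g)$ are the shifts of the objects
$P_b:=P_{\sigma(b^*)}$, $b\in B$, and
\begin{equation}\label{class}
[P_b]=b+\sum b'.
\end{equation}
The sum contains, once each, those $b'\in B$ for which one can write
\[
b^*=u_nc^jm,\qquad b'^*=u_{n+2j}\,m,\qquad n\ge0,\quad j\ge1,\quad d_{n+2j,j}=1 .
\]
\end{enumerate}
\end{theorem}

An arbitrary object is then decomposed by expanding its class in the basis
(\ref{class}). We deduce Theorem \ref{main} from the next two results.

\begin{theorem}\label{kron}
Let $\g$ be of type $ADE$ and let $\kk$ be any field. For every Kronecker seed, $c$
is a frozen monomial, and $\ell_nm\in\cS_\kk$ for all $n\ge0$ and all side monomials
$m$. In particular $u_nm\in B^*$.
\end{theorem}

\begin{theorem}\label{all}
For $\fsl_6$ and $\fso_8$, every element of $B^*$ is a cluster monomial or has the
form $u_nm$.
\end{theorem}

\pf[ of Theorem \ref{main}] Part (a) is immediate. In each weight the matrix
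$(a_{b,s}(1))$ is invertible. A nonzero term of its determinant gives a bijection
$\sigma:B^*\to\cS_\kk$ such that $\sigma(b^*)$ is a constituent of $b^*$. By
Proposition \ref{clus}, $\sigma$ fixes the cluster monomials.

By Theorem \ref{kron}, the product of (\ref{dec}) with $m$ is the expansion of $u_nm$
in $\cS_\kk$. By induction on $n$, its constituents with $j>0$ are the images under
$\sigma$ of elements $u_{n-2j}c^jm\ne u_nm$. Injectivity forces
$\sigma(u_nm)=\ell_nm$, which proves (b).

The same expansions give all the numbers $a_{b,s}(1)$, and these are $0$ or $1$. A
bar-invariant element of $\N[q,q^{-1}]$ with such a value at $q=1$ is constant. So
(c) follows from (\ref{brauer}). \fin

\begin{remark}\rm
The module $L(n)\otimes L(n)$ is not simple for $n\ge1$. Hence for $\fsl_6$ and
$\fso_8$, over any field, the classes of real simple modules are exactly the
cluster monomials. This proves the reachability conjecture (see the introduction
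of \cite{LP}) for these two cluster algebras.
\end{remark}

The rest of this section contains the proofs of Theorems \ref{kron} and \ref{all}.

\subsection{Proof of Theorem \ref{kron}}

We fix a Kronecker seed and use the notation of Section \ref{kseed}. We shall show
that $z$ is the class of a simple module, whose powers have the same endomorphisms
as the tensor powers of the vector representation of $GL_2$.

\begin{lemma}\label{zsimple}
For every side monomial $m$ we have $zm\in\cS_\kk$.
\end{lemma}

\pf We have $\hat y_0=cy/x_1^2$ and $\hat y_1=x_0^2/y$. Put
\[
M_1=\frac{x_1}{x_0},\quad M_2=M_1\hat y_0=\frac{cy}{x_0x_1},\quad
M_3=M_1\hat y_0\hat y_1=\frac{cx_0}{x_1},\quad M_4=M_1\hat y_1=\frac{x_0x_1}{y},
\]
so that $z=M_1+M_2+M_3$. For scalars $t_i$ we claim that
\begin{equation}\label{three}
m\sum_{i=1}^4t_iM_i\in\tA\quad\Longrightarrow\quad t_1=t_2=t_3 .
\end{equation}
Indeed, such an element is Laurent in the seed containing $x_1,x_2$, so $x_1^2+cy$
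divides $t_1x_1^2+t_2cy$. The seed containing $x_{-1},x_0$ shows in the same way that
$x_0^2+y$ divides $t_3x_0^2+t_2y$.

Expand $z$ in $\tB$. By Proposition \ref{point}, a maximal one among the greatest
monomials of the terms cannot cancel. Nor can a minimal one among their least
monomials. Thus every term involves only monomials $M$ with $M_3\le M\le M_1$, and
these are $M_1,\dots,M_4$. Since some $a_w$ is nonzero, $M_4\notin\tA$. By
(\ref{three}), every term is then a multiple of $z$. Hence $z\in\tB$.

It follows that $zm$ is an $\N$-combination of $\tS_\kk$. By Laurent positivity, each
constituent is an $\N$-combination of $mM_1,mM_2,mM_3$. By (\ref{three}) it is a
positive integer multiple of $zm$, and so it equals $zm$. \fin

Let $Z$ be the simple module of class $z$.

\begin{lemma}\label{const}
\begin{enumerate}
\item[(a)] If $s$ is a constituent of $z^d$, there are $k_j=k_{d-j}\in\N$ with
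\[
s=\sum_{j=0}^dk_j\alpha^{d-j}\beta^j,\qquad sx_0=\sum_{j=0}^dk_jc^jx_{d-2j}.
\]
\item[(b)] $Z$ is not real, and $c$ is a constituent of $z^2$. In particular
$c\in A$.
\item[(c)] Exactly one constituent $s_d$ of $z^d$ has $k_0\ne0$. It has $k_0=1$ and
multiplicity one. The constituents of $z^d$ are the $c^js_{d-2j}$, $0\le j\le d/2$.
\end{enumerate}
\end{lemma}

\pf (a) We have $z^dx_i=\sum_j\binom djc^jx_{i+d-2j}$, and the elements
$c^jx_{i+d-2j}$ lie in $\tS_\kk$. So $sx_i$ is an $\N$-combination of them. By
(\ref{binet}),
\[
s(\xi+\eta)=\xi\mu+\eta\bar\mu,\qquad
s(\xi\alpha+\eta\beta)=\xi\alpha\mu'+\eta\beta\bar\mu',
\]
where $\mu=\sum k_j\alpha^{d-j}\beta^j$ and $\mu'$ are forms of degree $d$ with
coefficients in $\N$, and the bar exchanges $\alpha$ and $\beta$. Eliminate $s$, and
recall that $\xi/\eta$ is transcendental over $K(\alpha)$. The coefficients of
$\xi^2$ and $\eta^2$ give $\mu'=\mu$ and $\bar\mu'=\bar\mu$. The coefficient of
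$\xi\eta$ then gives $(\alpha-\beta)(\mu-\bar\mu)=0$. Hence $s=\mu=\bar\mu$.

(b) From (\ref{binet}) we get
\[
x_0x_5=x_2x_3+cyz^3-c^2yz .
\]
If $Z$ were real, Lemma \ref{zsimple} and Proposition \ref{conv}(c) would show that
$x_2x_3$, $cyz^3$ and $c^2yz$ all lie in $\tS_\kk$. They are distinct, so a structure
constant would be negative. Thus $z^2=\alpha^2+2\alpha\beta+\beta^2$ is not in
$\tS_\kk$. By (a), one of its constituents is a multiple of $\alpha\beta=c$. As
$c\in\tS_\kk$, that constituent is $c$.

(c) The first claims hold because $\alpha^d$ has coefficient $1$ in $z^d$. By (b), the
$c^js_{d-2j}$ are constituents of $z^d$. They span the symmetric forms of degree $d$
in $\alpha,\beta$, so by (a) and linear independence there are no others. \fin

Let $C$ be the simple module of class $c$. The R-matrix $r\in\End(ZZ)$ acts by a
scalar $\kappa$ on the composition factor $s_2$, which has multiplicity one. Put
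$e=\kappa-r$. By Proposition \ref{conv}(b), $e\ne0$. All composition factors of
$\im e$ are isomorphic to $C$. So there are nonzero maps
\[
\iota:C\to ZZ,\qquad \pi:ZZ\to C .
\]
Apply Proposition \ref{conv}(a) to $\im\iota$ and $\Ker\pi$. It shows that
\[
\zeta=(\pi\otimes1)(1\otimes\iota):ZC\to CZ,\qquad
\zeta'=(1\otimes\pi)(\iota\otimes1):CZ\to ZC
\]
are nonzero. They are maps between simple modules, hence isomorphisms. For any
modules $M,M'$ we obtain injections
\begin{align}
\Hom(ZM,M')&\hookrightarrow\Hom(CM,ZM'),&
f&\mapsto(1\otimes f)(\iota\otimes1),\label{bend1}\\
\Hom(M,ZM')&\hookrightarrow\Hom(ZM,CM'),&
f&\mapsto(\pi\otimes1)(1\otimes f).\label{bend2}
\end{align}
Indeed, one operation followed by the other sends $f$ to
$(1_C\otimes f)(\zeta\otimes1)$, respectively to $(\zeta'\otimes1)(1_C\otimes f)$.

The proof rests on the following estimate.

\begin{lemma}\label{catalan}
$\dim\End(Z^N)\le\frac1{N+1}\binom{2N}N$ for all $N\ge1$.
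\end{lemma}

\pf Multiply all $x_i$ by one frozen monomial, so that $x_i\in A$ for $|i|\le2N$. This
preserves the relation $zx_i=x_{i+1}+cx_{i-1}$ and Lemma \ref{const}(a). Let $X_i$ be
the real simple module of class $x_i$. For $a\ge0$ and $a+|i|\le2N$ put
\[
h(a,i)=\sup_{j,j'\ge0}\dim\Hom(C^{j'}Z^aX_0,\,C^jX_i).
\]
Applying (\ref{bend2}) $N$ times, together with $CZ\cong ZC$, we embed $\End(Z^N)$ in
$\Hom(Z^{2N},C^N)$. Convolution with $X_0$ is faithful, so
$\dim\End(Z^N)\le h(2N,0)$.

The module $ZC^jX_i$ has just two composition factors, $C^jX_{i+1}$ and
$C^{j+1}X_{i-1}$. Using (\ref{bend1}), we get
\begin{equation}\label{walk}
h(a,i)\le h(a-1,i+1)+h(a-1,i-1),\qquad h(0,i)=\delta_{i,0}.
\end{equation}

Proposition \ref{conv}(d), applied to $ZX_0$, gives
$\Lambda(X_1,X_0)\ne\Lambda(CX_{-1},X_0)$. Suppose that the first number is the
larger. We claim that $h(a,-1)=0$ for all $a$. Otherwise, some composition factor
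$S$ of some $C^{j'}Z^a$ admits a surjection $SX_0\to C^jX_{-1}$. The class of $S$ is a
constituent of $z^d$, where $d=a+2j'$. In the expansion of $[S]x_0$ from Lemma
\ref{const}(a), the head of $SX_0$ is the term with $d-2j=-1$. Since
$k_{j-1}=k_{d-j}=k_j$, the module $C^{j-1}X_1$ is also a composition factor of $SX_0$.
But additivity of $\Lambda$ gives
\[
\Lambda(C^{j-1}X_1,X_0)>\Lambda(C^jX_{-1},X_0),
\]
which contradicts Proposition \ref{conv}(d). If the second number is the larger, the
same argument gives $h(a,1)=0$ for all $a$.

By (\ref{walk}), $h(2N,0)$ is therefore at most the number of walks from $0$ to $0$,
with $2N$ steps $\pm1$, that avoid a given neighbour of $0$. This is the Catalan
number. \fin

\begin{lemma}\label{TL}
We have $\kappa\ne0$. After $e$ is divided by $\kappa$, its copies
$e_1,\dots,e_{N-1}\in\End(Z^N)$ on adjacent pairs of factors satisfy
\begin{equation}\label{TLrel}
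e_i^2=2e_i,\qquad e_ie_{i\pm1}e_i=e_i,\qquad e_ie_j=e_je_i\quad(|i-j|>1).
\end{equation}
Moreover $\im e\cong C$.
\end{lemma}

\pf By Lemma \ref{catalan}, $1$ and $\iota\pi$ form a basis of $\End(ZZ)$. Both $e$ and
$\iota\pi$ vanish on the factor $s_2$, so after rescaling $\iota$ we have
$e=\iota\pi$. As $r^2$ is a scalar, it equals $\kappa^2$, and so $e^2=2\kappa e$.

The maps $\zeta\zeta'$ and $\zeta'\zeta$ are the same nonzero scalar $\lambda$. Hence
$e_1e_2e_1=\lambda e_1$ and $e_2e_1e_2=\lambda e_2$. The braid relation for
$r=\kappa-e$ now reads $(\kappa^2-\lambda)(e_1-e_2)=0$. By Proposition
\ref{conv}(a), $e_1$ and $e_2$ have different images. Thus
$\kappa^2=\lambda\ne0$. \fin

Let $V$ be the vector representation of $GL_2$ over $\kk$. Let $\cT$ be the category
of summands of finite direct sums of tensor powers of $V$. Its objects are tilting
modules. Tilting modules are determined by their characters, and short exact
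sequences of them split \cite[II.E]{J}. In every characteristic,
$\End_{GL_2}(V^{\otimes N})$ is the Temperley--Lieb algebra with presentation
(\ref{TLrel}), where $e_i=1-(i,i+1)$, and its dimension is $\frac1{N+1}\binom{2N}N$
(see \cite{AST}). There are no nonzero maps between different tensor powers. So
Lemma \ref{TL} defines an additive monoidal functor $\Phi$ from $\cT$ to modules,
with $\Phi(V)=Z$.

For a homogeneous polynomial $GL_2$-module $M$, let $\chi(M)\in\Z[z,c]$ be its
character evaluated at $\alpha,\beta$. In a given degree, $\chi(M)$ determines the
character.

We pass from tilting modules to simple ones by a splitting argument that we take
from the theory of abelian envelopes \cite{CEH}. In characteristic $p$, let
$\St=L(p^h-1)$ be a Steinberg module. It is a summand of $V^{\otimes(p^h-1)}$. For a
given finite-dimensional $M$ and large $h$, the module $M\otimes\St$ is tilting.
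Indeed, it and its dual have good filtrations, by the tensor identity and Kempf's
vanishing theorem. In characteristic zero, let $\St$ be the trivial module.

\begin{lemma}\label{image}
For every morphism $f$ between homogeneous objects of $\cT$ we have
$[\im\Phi(f)]=\chi(\im f)$. The map $\Phi:\End_{GL_2}(V^{\otimes N})\to\End(Z^N)$ is
bijective.
\end{lemma}

\pf We first show that $[\Phi(T)]=\chi(T)$ for $T\in\cT$. Both sides define ring
homomorphisms from the split Grothendieck ring of $\cT$ to $A$. They agree on $V$.
They agree on $\det\otimes V$, which is the image of the idempotent $e_1e_2$ and is
sent to $CZ$. If $T$ has degree $d$, then the class of $V^{\otimes d}\otimes T$ is a
polynomial in these two classes, as one sees from characters. Cancelling $z^d$
proves the claim.

Now choose $\St$ so that its tensor products with the kernel, the image and the
cokernel of $f$ are tilting. Then $f\otimes1_{\St}$ is a split surjection onto
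$\im f\otimes\St$, followed by a split injection. Convolution is exact, so
\[
(\im\Phi(f))\,\Phi(\St)\cong\im\Phi(f\otimes1_{\St})\cong\Phi(\im f\otimes\St).
\]
Take classes and cancel $\chi(\St)$. This proves the formula, which shows that $\Phi$
is injective on $\End_{GL_2}(V^{\otimes N})$. Lemma \ref{catalan} gives
surjectivity. \fin

\noindent\textbf{End of the proof of Theorem \ref{kron}:}
For each $a\ge0$ and all large $N\equiv a\pmod2$, there is
$f_a\in\End_{GL_2}(V^{\otimes N})$ with
\[
\im f_a\cong L(a)\otimes{\det}^{(N-a)/2}.
\]
To see this, note that a composition series of $V^{\otimes a}$ splits after tensoring
with a large $\St$. So $L(a)\otimes\St\otimes\St$ is a summand of a tensor power of
$V$. Each of $\St\otimes\St$ and $V\otimes V$ has a power of $\det$ as both a
submodule and a quotient. Hence $L(a)\otimes\det^{(N-a)/2}$ is both a submodule and a
quotient of $V^{\otimes N}$.

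We prove $\ell_n=s_n$ by induction on $n$. Choose $N$ so that $f_a$ exists for all
$a\le n$ with $a\equiv n\pmod2$, and put $Y_a=\im\Phi(f_a)$. Then
$[Y_a]=c^{(N-a)/2}\ell_a$, and $Y_a$ is simple for $a<n$. The difference
$\ell_n-s_n$ is a combination of the $c^js_{n-2j}$ with $j\ge1$. So $Y_n$ has the
composition factor $c^{(N-n)/2}s_n$ once, and its other factors are among the $Y_a$
with $a<n$. If $Y_n$ is not simple, one of these $Y_a$ is therefore a proper
submodule or a proper quotient of $Y_n$.

In the first case, Lemma \ref{image} shows that the composite
$Z^N\twoheadrightarrow Y_a\hookrightarrow Y_n\hookrightarrow Z^N$ equals $\Phi(g)$ for
some $g\ne0$. The same lemma, applied to the row $(f_n\ \,g)$, gives
$\chi(\im f_n+\im g)=\chi(\im f_n)$. Thus $\im g\subset\im f_n$.

In the second case, write
$Z^N\twoheadrightarrow Y_n\twoheadrightarrow Y_a\hookrightarrow Z^N$ as $\Phi(g)$. The
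lemma, applied to the column with entries $f_n$ and $g$, gives
$\Ker f_n\subset\Ker g$.

Since $\im f_n$ is simple, both cases give $\im g\cong\im f_n$. Then $[Y_a]=[Y_n]$,
which is absurd. So $Y_n$ is simple, and $\ell_n=s_n$. Finally $\ell_nm\in\cS_\kk$, by
Lemma \ref{zsimple} and Proposition \ref{conv}(c). \fin

\subsection{Proof of Theorem \ref{all}}

We shall find, for each $b^*\in B^*$, a seed in which $\lead(b^*)$ can be recognized.

Let $\XX$ be the weighted projective line over $\C$ with weights
$(d_1,d_2,d_3)=(2,3,6)$ for $\fsl_6$, and $(3,3,3)$ for $\fso_8$. Let $\cC$ be its
cluster category, with suspension $\Sigma$. We use the following facts.

\begin{enumerate}
\item[(i)] \cite{BKL} The category $\cC$ is triangulated, Hom-finite and
$2$-Calabi--Yau. It has the same indecomposables as ${\rm coh}\,\XX$, and
\[
\Ext^1_\cC(M,M')\cong\Ext^1_\XX(M,M')\oplus\Ext^1_\XX(M',M)^* .
\]
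Its basic cluster-tilting objects are the tilting sheaves, that is, the rigid sheaves
with $2+\sum(d_i-1)$ pairwise non-isomorphic indecomposable summands. The
indecomposable summands of any rigid sheaf occur in a common tilting sheaf.

\item[(ii)] \cite{BKL} The quiver of a tilting object $T=\bigoplus T_v$ in $\cC$ has no
loops or $2$-cycles. Exchanging $T_v$ for the other complement $T_v'$ mutates the
quiver at $v$. The space $\Ext^1_\cC(T_v,T_v')$ is one-dimensional, and the non-split
triangles are
\[
T_v'\to T_{\rm in}\to T_v\to\Sigma T_v',\qquad T_v\to T_{\rm out}\to T_v'\to\Sigma T_v,
\]
with $T_{\rm in}=\bigoplus_{w\to v}T_w$ and $T_{\rm out}=\bigoplus_{v\to w}T_w$. Any two
tilting objects are connected by mutations \cite[Theorem 8.8]{BKL}.

\item[(iii)] \cite{GLS1,BG} The mutable quivers of the seeds of $A$ form the mutation
class $E_8^{(1,1)}$ for $\fsl_6$ and $E_6^{(1,1)}$ for $\fso_8$. These are the quivers of
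the tilting objects of $\cC$. They are connected.

\item[(iv)] \cite{GL,LM} Each indecomposable has a slope in $\Q\cup\{\infty\}$. Those of
a given slope form pairwise Ext-orthogonal tubes, all but three of them homogeneous.
An autoequivalence of $\cC$ carries these tubes to the tubes of torsion sheaves.
\end{enumerate}

Let $H$ lie in a homogeneous tube, and let $M$ be indecomposable of another slope.
Since $\tau H\cong H$, Serre duality and the Riemann--Roch formula give
$\langle H,M\rangle=-\langle M,H\rangle\ne0$ for the Euler form. Hence
\begin{equation}\label{slope}
\Ext^1_\cC(H,M)\ne0 .
\end{equation}

Given a tilting object $T$, each $M\in\cC$ is the cone of a radical map
$f_M:T^1_M\to T^0_M$ in ${\rm add}\,T$, unique up to isomorphism. Its \emph{index} is
$\ind_TM=[T^0_M]-[T^1_M]$. For maps $f:T^1\to T^0$ and $f':U^1\to U^0$ in
${\rm add}\,T$, let $E(f,f')$ be the quotient of $\Hom_\cC(T^1,U^0)$ by the maps
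$hf+f'h'$. By \cite{Pa,Pl},
\begin{equation}\label{Einv}
\dim\Ext^1_\cC(M,M')=\dim E(f_M,f_{M'})+\dim E(f_{M'},f_M).
\end{equation}
Call $M$ \emph{unmixed} if, for every $T$, the objects $T^1_M$ and $T^0_M$ have no
common summand. The next two lemmas adapt arguments of Dehy and Keller \cite{DK} and of
Plamondon \cite{Pl}.

\begin{lemma}\label{indmut}
Let $M$ be unmixed, and let $g_v$ be the coefficient of $[T_v]$ in $\ind_TM$. Under
mutation at $v$ the index changes by the substitution
$[T_v]\mapsto[T_{\rm in}]-[T_v']$ if $g_v\ge0$, and
$[T_v]\mapsto[T_{\rm out}]-[T_v']$ if $g_v\le0$.
\end{lemma}

\pf Let $T'$ be the mutated object. By (ii), $\ind_{T'}T_v=[T_{\rm in}]-[T_v']$ and
$\ind_{T'}\Sigma T_v=[T_v']-[T_{\rm out}]$. The index $\ind_{T'}$ is additive on
triangles whose connecting map is killed by $\Hom_\cC(T',-)$
\cite[Proposition 2.2]{Pa}. If $g_v\ge0$, then $T^1_M\in{\rm add}\,T'$, and this applies
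to $T^1_M\to T^0_M\to M\to\Sigma T^1_M$. If $g_v\le0$, then $T^0_M\in{\rm add}\,T'$, and
it applies to $T^0_M\to M\to\Sigma T^1_M\to\Sigma T^0_M$. \fin

\begin{lemma}\label{generic}
Every integer combination $g$ of the $[T_v]$ is the index of an unmixed object
$R\oplus H$, where $R$ is rigid and $H$ is a sum of objects from homogeneous tubes. If
$H\ne0$, all summands of $R\oplus H$ have the same slope.
\end{lemma}

\pf If $\Ext^1_\cC(M,M')=0$, then by (\ref{Einv}) every map $T^1_M\to T^0_{M'}$ is
radical. So these two objects have no common summand. Consequently rigid objects are
unmixed, and so are sums of pairwise Ext-orthogonal unmixed objects. Also, for fixed
$T$, $v$ and slope, the indecomposables $M$ with $T_v$ in both $T^1_M$ and $T^0_M$ lie in
at most one tube. There are countably many tilting objects, by (ii). Thus only
countably many indecomposables are mixed or lie in a non-homogeneous tube.

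By the canonical decomposition of Derksen and Fei \cite[Theorem 4.4]{DF}, we can write
$g=\sum_i([T^0_i]-[T^1_i])$ with the following properties. The objects $T^1_i$ and
$T^0_i$ have no common summand. General maps $f_i:T^1_i\to T^0_i$ are indecomposable and
satisfy $E(f_i,f_j)=0$ for $i\ne j$.

The orbit of $f_i$ under ${\rm Aut}\,T^1_i\times{\rm Aut}\,T^0_i$ has codimension
$\dim E(f_i,f_i)$, and different orbits have non-isomorphic cones. If there is a dense
orbit, we take $f_i$ in it, and its cone is rigid. If there is none, we can make $f_i$
avoid any countable set of orbits, because $\C$ is uncountable. So we can make its cone
an unmixed object of a homogeneous tube. By (\ref{Einv}) the cones are pairwise
Ext-orthogonal. Their sum is the required object, and the last claim follows from
(\ref{slope}). \fin

\begin{lemma}\label{squid}
Let $R\oplus H$ be as in Lemma \ref{generic}, with $H\ne0$. There is a tilting object
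$T'=\cL_0\oplus\cL_1\oplus R'$ whose quiver satisfies the conditions of Section
\ref{kseed} at $\cL_0,\cL_1$, such that $R\in{\rm add}\,R'$ and
$\ind_{T'}H=n([\cL_1]-[\cL_0])$ for some $n\ge1$.
\end{lemma}

\pf By (iv) we may assume that $R$ and $H$ are torsion sheaves. Let $R'$ be a basic
maximal rigid torsion sheaf with $R\in{\rm add}\,R'$. In the tube of rank $d_i$ it has
$d_i-1$ summands, and one simple sheaf of that tube is not among its composition factors
\cite[Section 2]{BMV}. A line bundle maps onto exactly one simple sheaf of each tube, and
these three simple sheaves can be prescribed by twisting. So there is a line bundle $\cL$
with $\Hom_\XX(\cL,\tau R')=0$.

Put $\cL_i=\cL(i\vec c\,)$, where $\vec c$ is the class of an ordinary point. Twisting by
$\vec c$ fixes every torsion sheaf up to isomorphism. Therefore each
$\cL_i\oplus\cL_{i+1}\oplus R'$ is rigid, and by (i) it is tilting.

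Take $T'=\cL_0\oplus\cL_1\oplus R'$. The non-split sequences
\[
0\to\cL_0\to\cL_1^{\oplus2}\to\cL_2\to0,\qquad
0\to\cL_{-1}\to\cL_0^{\oplus2}\to\cL_1\to0
\]
give exchange triangles. So there are two arrows $\cL_0\to\cL_1$, no other arrow leaves
$\cL_0$, and no other arrow enters $\cL_1$. The second exchange triangle at $\cL_0$ has
the form $\cL_2\to W\to\cL_0\to\Sigma\cL_2$, with $W\in{\rm add}\,R'$. Its twist by
$-\vec c$ is the second exchange triangle at $\cL_1$, and has the same middle term. Hence
the arrows into $\cL_0$ match the arrows out of $\cL_1$. As the quiver is connected,
$W\ne0$.

Finally, $H$ is supported at ordinary points. Let $n$ be its length. A simple sheaf at
such a point is the cokernel of a map $\cL_0\to\cL_1$. The horseshoe lemma gives an exact
sequence $0\to\cL_0^{\oplus n}\to\cL_1^{\oplus n}\to H\to0$, which computes the
index. \fin

\noindent\textbf{End of the proof of Theorem \ref{all}:}
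Let $b^*\in B^*$. By (iii), choose a seed and a tilting object $T$ with the same mutable
quiver. Let $g$ be the vector of exponents of the mutable variables in $\lead(b^*)$, and
take $M=R\oplus H$ of index $g$ from Lemma \ref{generic}. Now mutate the seed and $T$
together. By (\ref{trop}) and Lemma \ref{indmut}, the exponent vector remains equal to
the index of $M$. By (ii), we can reach any tilting object in this way.

If $H=0$, mutate to a tilting object $T'$ with $R\in{\rm add}\,T'$. The mutable exponents
become nonnegative. By Proposition \ref{point}, $b^*$ is a cluster monomial times a frozen
Laurent monomial. As $b^*\in A$, it is a cluster monomial.

If $H\ne0$, mutate to the object of Lemma \ref{squid}. We reach a Kronecker seed with
$\lead(b^*)=(x_1/x_0)^nmf$, where $m$ is a side monomial in mutable variables and $f$ is
a frozen Laurent monomial. In the notation of Lemma \ref{zsimple} we have
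$c=M_1M_3<M_1^2$, so $\lead(u_n)=(x_1/x_0)^n$. By Theorem \ref{kron}, $u_nmf\in\tB$. Hence
$b^*=u_nmf$.

It remains to see that $f$ has nonnegative exponents. For this it suffices that no frozen
variable $x$ divides $u_n$ in $A$. If $x$ divides $c$, then
$u_n\equiv z^n\not\equiv0$ modulo $x$. Suppose that $x$ divides $u_n$ but not $c$. Then
$u_n/x\in B^*$, so $x$ divides every term of the expansion of $u_n^2$ in $B^*$. That
expansion is $\sum_{j=0}^nc^ju_{2n-2j}$ and contains $c^n$, a contradiction. \fin

\section{The canonical basis and the category over $\Z$}\label{sec5}

We now return to the integral setting of \cite{St}. Part (a) below is the integral form of
McNamara's result \cite{Mc}, and is included to complete the classification.

\begin{theorem}\label{integral}
Let $\g$ be simple of type $ADE$.
\begin{enumerate}
\item[(a)] Let $\g=\fsl_n$ with $n\le5$. Every $b\in B$ is the class of an indecomposable
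object of $\UU_\Z(\g)$, and every object is a direct sum of shifts of these, with unique
multiplicities.
\item[(b)] Let $\g$ be $\fsl_6$ or $\fso_8$. An element $b\in B$ is the class of an object
of $\UU_\Z(\g)$ if and only if $b^*$ is not of the form $u_ncm$ with $n\ge0$.
\item[(c)] Let $\g$ be none of the algebras in (a), and let $p$ be any prime. Some $b\in B$
is not the class of an object over any field of characteristic $p$, nor over any subring
of $\Q$ in which $p$ is not invertible.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{glue}
An element $b\in B$ is the class of an object over $\Z$ if and only if it is the class of
an object over $\F_p$ for every $p$.
\end{lemma}

\pf Necessity follows by base change. Conversely, suppose that such objects exist. They are
indecomposable, by the positivity in (\ref{brauer}). Let $X$ be the sum, over $\Z$, of the
finitely many $\mathcal E_{\underline i}\{t\}$ in whose class the coefficient of $b$ has
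nonzero constant term. By positivity again, the objects of class $b$ over $\Q$ and over
each $\F_p$ are summands of base changes of $X$.

Put $\Gamma=\End(X)$. Summands of finite sums of copies of $X\otimes\kk$ correspond to
finitely generated projective $\Gamma\otimes\kk$-modules. Let $U$ be the projective module
of class $b$ over $\Q$. The one over $\F_p$ lifts to a projective module $U_p$ over $\Z_p$,
and $U_p\otimes\Q_p\cong U\otimes\Q_p$ because the classes agree.

Any $\Gamma$-lattice in $U$ is projective at all but finitely many primes. At each remaining
prime, replace its completion by the image of $U_p$. The resulting lattice is projective at
every prime, hence projective. It gives the required object. \fin

\pf[ of Theorem \ref{integral}]
(a) Here $A$ has finite cluster type, and the cluster monomials form a basis
\cite{GLS1,Mc}. By Proposition \ref{clus} and (\ref{brauer}), the self-dual indecomposables
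lift $B$ over every field. Lemma \ref{glue} gives objects $P_b$ of class $b$ over $\Z$. We
have $\End(P_b)=\Z$, since the degree zero endomorphisms over $\Q$ are scalars \cite{VV}.

Let $X\ne0$ be an object over $\Z$. Some shift $P$ of some $P_b$ is a summand of $X$ over
$\Q$. By comparing classes, it is also a summand over every $\F_p$. So the composition
pairing
\[
\Hom(X,P)\times\Hom(P,X)\to\Z
\]
is nonzero modulo every prime. By the Smith normal form it takes the value $1$, and $P$
splits off over $\Z$. Induction on the rank of $\End(X)$ gives the decomposition. The
multiplicities are determined by $[X]$.

(b) By (\ref{class}), $b$ is the class of an object over $\F_p$ exactly when $[P_b]=b$ over
$\F_p$. If $b^*$ is not of the stated form, the sum in (\ref{class}) is empty for all $p$, and
Lemma \ref{glue} applies. If $b^*=u_ncm$, take a prime $p$ dividing $n+2$. Then
$d_{n+2,1}=1$, and the sum is not empty.

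(c) The Dynkin diagram contains $A_5$ or $D_4$. In weights supported on a subdiagram, the
category and the canonical basis are those of the subdiagram. So we may assume that $\g$ is
$\fsl_6$ or $\fso_8$. A Kronecker seed exists by Lemma \ref{squid}. Take $b^*=u_{p-2}\,c$. In
characteristic $p$ we have $d_{p,1}=1$, so $[P_b]\ne b$, and no object has class $b$. A
subring of $\Q$ in which $p$ is not invertible maps to $\F_p$, which gives the last
claim. \fin

\begin{remark}\rm
The failure in (c) occurs in explicit weights. Leclerc's vectors \cite{Le} have weight
$\nu=(1,2,2,2,1)$ for $\fsl_6$, and $\nu=(1,1,1,2)$ for $\fso_8$, with $2$ at the central
vertex. Their squares are sums of two elements of $B^*$. The square of $u_nm$ has $n+1$
terms, so these vectors have the form $zm$. Then $u_pm^p$ has weight $p\nu$, and the
corresponding simple module becomes reducible modulo $p$.

By \cite[Theorem 3.7]{W}, for every prime $p$ some orbit closure of representations of the
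$A_5$ quiver with dimension vector $(p,2p,2p,2p,p)$ has $p$-torsion in a stalk or costalk
of its integral intersection cohomology complex. For $p=2$ this is the dimension vector of
Williamson's example.
\end{remark}

\end{document}
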